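# Exact localized profile and absence of thermalization for an oscillating condensate in a disordered trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the final density of a condensate that oscillates with large amplitude in a one-dimensional disordered harmonic trap, when interactions during the motion are negligible. The profile is exact for every ratio of localization length to amplitude, and it is realized in a single sample. The oscillation dies out, but the cloud remembers its launch point and does not thermalize. At a critical disorder strength, the density singularity at the turning points begins to weaken, and a cloud launched near a turning point becomes pinned there.

Anderson localization (AL) [1] of matter waves has been observed by releasing a condensate into a disordered waveguide [2]. The final density in that geometry follows from the solution of Berezinskii and Gogolin [3] and its adaptations to cold atoms [4]. A uniform force makes the localization algebraic and destroys it above a threshold [5], as an experiment has confirmed [6]. Less is known in a trap, where the wave number varies in space and vanishes at two turning points. Dries *et al.* measured the damping of dipole oscillations [7]. Pezzè *et al.* studied the damping of an ideal gas and found numerically that some eigenstates localize near the turning points [8]. Hsueh *et al.* [9] simulated the Gross-Pitaevskii (GP) equation and proposed that an oscillating condensate shows exponential AL when its healing length exceeds the disorder correlation length. They fitted the density with formulas derived for free expansion. To our knowledge, the final density in the trap has not been derived.

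In this Letter, we prove that an oscillating condensate localizes in the limit of negligible interaction, and we obtain its whole profile, with no fitting parameter. Our method builds on the transfer-matrix limits and Brownian eigenfunction envelopes known for a finite box without a trap [10]. The new elements are the control of the turning points, the passage to the dynamics of a wave packet, and self-averaging.

The solution also bears on the proposal [9] that localization and thermalization develop together. In the regime solved here, the system relaxes but does not thermalize, at any disorder strength. Our theorem does not cover the strongly interacting parameters of Refs. [7,9], to which we return at the end.

In units $\hbar=m=\omega=1$, the normalized wave function obeys

$$
i\partial_t\psi=(H+g|\psi|^2)\psi,\qquad H=-\tfrac12\partial_z^2+\tfrac12z^2+V(z),\qquad g\ge0. \tag{1}
$$

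The disorder is $V(z)=\sqrt D\int w_\sigma(z-y)\,dB(y)$, where $dB$ is white noise and $w_\sigma(y)=w(y/\sigma)/\sigma$. The kernel $w$ is any smooth real function supported in $[0,1]$ with $\int w=1$. The covariance $\mathcal C$ of $V$ then has the spectrum $\hat{\mathcal C}(p)=D|\hat w(p\sigma)|^2$.

We write $z=R\tanh x$, where $R$ is the classical amplitude, and launch the cloud as

$$
\psi(z,0)=e^{ip_0(z-z_0)}\chi(z-z_0),\qquad z_0=R\tanh x_0,\quad p_0=R\,\mathrm{sech}\,x_0 .
$$

The shape $\chi$ is any normalized function with $\chi',z\chi\in L^2$, such as an interacting GP ground state. We take $R\to\infty$ with $\chi$, $x_0$, $\alpha=D/2R>0$ and $b=\sigma R>0$ fixed. In this limit the localization length is proportional to the amplitude, and the correlation length is proportional to the wavelength.

With $k=\sqrt{R^2-z^2}$, the local Lyapunov exponent is $\gamma=\hat{\mathcal C}(2k)/2k^2$. Its integral and the classical time element are

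$$
s(x)=\int_{z_0}^z\gamma\,dz=\alpha\int_{x_0}^x|\hat w(2b\,\mathrm{sech}\,y)|^2dy,\qquad d\nu=\frac{dz}{k}=\mathrm{sech}\,x\,dx .
$$

Let $\beta$ be a standard two-sided Brownian motion, and put $X(x)=2\beta(s(x))-2|s(x)|$. The profile is

$$
\boxed{\;n(z)=\frac{K(x)}{\sqrt{R^2-z^2}},\qquad K(x)=\mathbb E\,\frac{e^{X(x)}}{Z},\qquad Z=\int_{-\infty}^\infty e^{X}d\nu\;} \tag{2}
$$

for $|z|<R$, and zero outside. At $\alpha=0$ it reduces to the classical law $K=1/\pi$.

**Theorem.** *For bounded continuous $f$, let $F(t)=\int f(z/R)|\psi(z,t)|^2dz$ and $F_\infty=\int f(z/R)\,n(z)\,dz$. The following limits hold in probability over the disorder as $R\to\infty$.*

*(i) If $T\to\infty$, however slowly, and $gRT\to0$, then $T^{-1}\int_0^TF\,dt\to F_\infty$.*

*(ii) If $g=0$, then $\lim_{T\to\infty}T^{-1}\int_0^T|F-F_\infty|^2dt\to0$.*

We start the proof with $g=0$, $0\le f\le1$ and compactly supported $\chi$. The last two restrictions are harmless, since $F$ is linear in $f$ and is Lipschitz in $\chi\in L^2$, uniformly in time. The field $V$ is smooth and Gaussian, with size of order $R$ and range of order $1/R$. Hence, with probability tending to one,

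$$
|V(z)|\le R\ln(R+|z|)\quad\text{for all }z. \tag{3}
$$

Let $E_n,\psi_n$ be the eigenpairs of $H$, let $c_n=\langle\psi_n,\psi(0)\rangle$, and let $f_{nm}=\langle\psi_n,f(z/R)\psi_m\rangle$. Choose a continuous $h\ge0$ supported in $[-\frac12,\frac12]$ with $\int h=1$. The infinite-time average of $F$ is

$$
\bar F=\sum_n|c_n|^2f_{nn}=\int dq\;p_0\sum_nh(E_n-E)|c_n|^2f_{nn},\qquad E=\tfrac12R^2+p_0q. \tag{4}
$$

It suffices to show $\bar F\ge F_\infty-o(1)$, because the same bound for $1-f$ gives the opposite inequality. We may therefore discard nonnegative terms. We keep only $|q|\le Q$ and the part of $f$ in the bulk $|z|\le z_L=R\tanh L$. The limits are taken in the order $R$, $L$, $Q\to\infty$, and $o_L(1)$ denotes a quantity that vanishes as $L\to\infty$ at fixed $Q$.

For each $q$, now set $k=\sqrt{2E-z^2}$ and $S=\int_{z_0}^zk\,dz$. Write a real solution of $Hu=(E+\lambda)u$ as

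$$
u=k^{-1/2}(Ae^{iS}+\text{c.c.}),\qquad u'=k^{1/2}(iAe^{iS}+\text{c.c.}).
$$

The amplitude obeys the exact equation

$$
A'=(V-\lambda)NA+\frac{k'}{2k}e^{-2iS}\bar A,\qquad NA\equiv-\frac ik\left(A+e^{-2iS}\bar A\right). \tag{5}
$$

Let $u_\pm$ be the solutions that decay at $\pm\infty$, normalized by $|A_\pm(z_0)|=1$, and let $\theta_\pm=S+\arg A_\pm$. The Wronskian identity gives $\partial_\lambda\theta_-(z)=\int_{-\infty}^zu_-^2\,dz/2|A_-(z)|^2$. The same holds for $-\partial_\lambda\theta_+$ with the integral over $(z,\infty)$. The eigenvalues $E+\lambda_n$ are thus determined by

$$
\Phi(\lambda)\equiv\theta_-(z_0)-\theta_+(z_0)\in\pi\mathbb Z,\qquad \Phi'(\lambda)=\tfrac12\int u^2dz, \tag{6}
$$

where $u$ equals $u_-$ to the left of $z_0$ and $u_+$ to the right.

The first step is to control the turning points, where Eq. (5) is singular. Up to a bounded error, $\theta_-(-z_L)$ is $\pi$ times the number of zeros of $u_-$ to the left of $-z_L$. Put $\lambda=0$ and $R_E=\sqrt{2E}$, and assume (3). There is no zero to the left of $-R_E-R^{1/4}$, since the potential there exceeds $E$. Within $R^{1/4}$ of $-R_E$, the local wave number is $O(R^{5/8})$, so Sturm comparison allows $O(R^{7/8})$ zeros. On the remaining interval, Eq. (5) gives $\theta'=k+O[(|V|+|k'|)/k]$. Hence

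$$
\theta_-(-z_L)=\int_{-R_E}^{-z_L}k\,dz+O\!\left(\int_{-R_E}^{-z_L}\frac{|V|}{k}\,dz\right)+O(R^{7/8}).
$$

On this interval $\partial_E\int k\,dz=\int dz/k\le Ce^{-L}$, and $\mathbb E|V|\le CR$. The mean increase of the angle over the whole energy range $|q|\le Q$ is therefore at most $C_QRe^{-L}+o(R)$. The angle increases with energy when the scale $k(-z_L)$ is held fixed, and freezing this scale changes it by only $O(1/R)$.

Call $q$ *good* if both angles $\theta_\pm(\pm z_L)$ vary by at most $\delta=e^{-L/2}$ over $\lambda\in[-2,2]$. The energy range has length of order $R$. By Markov's inequality, a uniformly chosen $q$ is therefore good with probability at least $1-C_Q\delta-o(1)$.

For good $q$, the function $\tan[\theta_-(-z_L;\lambda)-\theta_-(-z_L;0)]$ is an increasing Möbius transform of the Weyl function $u_-'/u_-$, and it has no pole in $[-2,2]$. Its derivative has the Herglotz form $a_0+\sum_ja_j(\lambda-\mu_j)^{-2}$, with $a_j\ge0$ and $|\mu_j|>2$. On $[-1,1]$ this derivative is at most nine times its average, and the second derivative is at most twice the first. The right end is treated in the same way. We conclude that the *edge data* $\arg A_\pm(\pm z_L;\lambda)$, modulo $\pi$, lie in a compact subset of $C^1[-1,1]$, and that

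$$
\tau_\pm\equiv|\partial_\lambda\theta_\pm(\pm z_L)|\le C\delta. \tag{7}
$$

For all other $q$, we discard the term in Eq. (4) and replace the edge data by constants.

The second step is the limit of Eq. (5) in the bulk. Write that equation as $A'=(VN+\Lambda)A$, where $N$ and $\Lambda$ are deterministic and $O(1/R)$. Let $\mathcal F_z$ be generated by the noise to the left of $z$, and define

$$
U(z)=\int_z^{z+\sigma}\mathbb E[V(y)|\mathcal F_z]\,N(y)\,dy .
$$

This Gaussian corrector is $O(1/R)$ in every moment and tends to zero uniformly in the bulk. It satisfies $dU=-VN\,dz+\tilde N\,dB$, with $\tilde N(z)=\sqrt D\int w_\sigma(y-z)N(y)\,dy$. Therefore

$$
d[(1+U)A]=\big[\tilde N\,dB+(VUN+\Lambda+U\Lambda)\,dz\big]A . \tag{8}
$$

Replacing $A$ on the right by $(1+U)A$ changes the driving terms by $o(1)$. To leading order,

$$
\tilde NA=-i\frac{\sqrt D}{k}\left[A+\hat w(2k\sigma)e^{-2iS}\bar A\right].
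$$

Oscillatory contributions to the covariances vanish by the Riemann-Lebesgue lemma. The noise term thus converges to $iA\,d\Gamma+\bar A\,dW$. Here $\Gamma$ and $W$ are independent Gaussian martingales, real and complex respectively, with $d\Gamma^2=2\alpha\,dx$, $|dW|^2=2\,ds$ and $dW^2=0$.

The term $VUN$ has size $1/R$ and correlation range $O(\sigma)$, so its integral converges to its mean. That mean has density $\int_0^\sigma\mathcal C(y)N(z+y)N(z)\,dy$, whose nonoscillating part is multiplication by

$$
k^{-2}\int_0^\sigma\mathcal C(y)\left(e^{-2iky}-1\right)dy .
$$

It contributes $ds-\alpha\,dx+i\kappa\,dx$, where $\kappa(x)$ is real and deterministic. The term $\Lambda$ contributes $i\lambda\,d\nu$, and $U\Lambda$ is negligible.

We now use a theorem of Kurtz and Protter [11]. If the semimartingales driving a linear stochastic equation converge in law, and their expected quadratic variations and the expected total variations of their drifts stay bounded, then the solutions converge jointly with them. These conditions hold in Eq. (8), and the limit is the Itô equation

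$$
dA=iA\,(\lambda\,d\nu+\kappa\,dx+d\Gamma)+\bar A\,dW+A\,(ds-\alpha\,dx). \tag{9}
$$

Gronwall's inequality, applied relative to the transfer matrix at $\lambda=0$, bounds the transfer matrices on compact sets of complex $\lambda$. They are analytic in $\lambda$, so the convergence also holds in $C^1[-1,1]$.

For two values $q_1\ne q_2$, the phase $S_1-S_2$ has a slope of order one over a length of order $R$. The two limits therefore share $\Gamma$ but have independent $W_1$ and $W_2$. The solution $u_+$ is treated in the same way, starting from $z_L$. The two halves of the bulk and the edge data are asymptotically independent, because $V$ has range $\sigma$ and the evolution of $A$ across a length $\sigma$ is $1+o(1)$.

At fixed $\lambda$, Eq. (9) gives

$$
d\ln A=i(\lambda\,d\nu+\kappa\,dx+d\Gamma)+d\tilde W+ds,\qquad d\tilde W=(\bar A/A)\,dW. \tag{10}
$$

By Lévy's theorem, the real and imaginary parts of $\tilde W$ are Brownian motions in the variable $s$, independent of each other and of $\Gamma$. Hence $\ln|A|^2$ for the joined solution $u$ is exactly the process $X$ of Eq. (2), whatever the edge data. Equation (6) and the bulk part $G$ of $f_{nn}$ become

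$$
\Phi'=\int_{-L}^Le^Xd\nu+\tau_-e^{X(-L)}+\tau_+e^{X(L)},\qquad G=\frac1{\Phi'}\int_{-L}^Lfe^Xd\nu . \tag{11}
$$

Let $G^0\ge G$ be the same ratio with $\tau_\pm=0$. Then $\mathbb EG^0=F_\infty+o_L(1)$. Since $\mathbb Ee^{X}=1$, Eq. (7) also gives $\mathbb EG=F_\infty+o_L(1)$.

The overlaps are determined near $z_0$. On the support of $\chi$, the amplitude $A$ is constant up to $o(1)$, and $S(z_0+y)=(p_0+q)y-\frac12y^2\sinh x_0+o(1)$. Only the component of $u$ that moves with the cloud contributes, so

$$
p_0|c_n|^2=\frac{\pi\rho(q)+o(1)}{\Phi'(\lambda_n)},\qquad
\rho(q)=\frac1{2\pi}\left|\int e^{-iqy+\frac i2y^2\sinh x_0}\chi(y)\,dy\right|^2 .
$$

Plancherel's theorem gives $\int\rho\,dq=1$. Now choose $q_1,q_2$ independently and uniformly in $[-Q,Q]$. By compactness, every sequence $R\to\infty$ has a subsequence along which these values and their edge data converge jointly in law. The retained integrands of Eq. (4) then converge jointly to $\rho(q_j)Y_j$, where

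$$
Y=\mathbf 1_{\rm good}\;\pi\sum_{\Phi(\lambda)\in\pi\mathbb Z}\frac{h(\lambda)G(\lambda)}{\Phi'(\lambda)} . \tag{12}
$$

The third step is to bound two moments of $Y$, conditionally on the $q_j$ and the edge data. The substitution $A\to Ae^{-i\Gamma}$ removes $\Gamma$ from Eq. (9) and replaces $W$ by $\int e^{-2i\Gamma}dW$, which is again independent of $\Gamma$. Thus $\Phi(\lambda)=\hat\Phi(\lambda)+\Gamma_{\rm tot}$, where $\Gamma_{\rm tot}$ is Gaussian with variance $4\alpha L$ and is independent of $\hat\Phi$ and $G$. Its density $P$ modulo $\pi$ equals $[1+o_L(1)]/\pi$ uniformly. Integrating over $\Gamma_{\rm tot}$ and changing the variable to $\lambda$ cancels the factor $1/\Phi'$. For good $q$ this gives

$$
\mathbb EY=\pi\,\mathbb E\int h(\lambda)\,G(\lambda)\,P(-\hat\Phi(\lambda))\,d\lambda=F_\infty+o_L(1). \tag{13}
$$

For the second moment, fix $\lambda_1,\lambda_2$. By Eq. (10), $G_1^0$ and $G_2^0$ are independent of each other and of the Gaussian pair $(\Phi_1,\Phi_2)$. The covariance matrix of this pair is at least $s(L)-s(-L)$ times the identity, which diverges with $L$. Its density modulo $\pi$ is therefore at most $[1+o_L(1)]/\pi^2$.

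Replace the condition in Eq. (12) by $\Phi_j\in a_j+\pi\mathbb Z$ and average over $(a_1,a_2)\in[0,\eta]^2$. The same change of variables bounds the averaged second moment by $[1+o_L(1)](\mathbb EG^0)^2$. Each sum is continuous in $a_j$, so Fatou's lemma as $\eta\to0$ yields

$$
\mathbb E\,Y_1Y_2\le F_\infty^2+o_L(1). \tag{14}
$$

To return to finite $R$, cap the retained integrand of Eq. (4) at a constant $M$. The first two moments of its integral then converge along the subsequence. Letting $M\to\infty$ and using Eqs. (13) and (14), the mean is $F_\infty\int_{-Q}^Q\rho\,dq+o_L(1)$ and the variance is $o_L(1)$. Chebyshev's inequality gives the required lower bound, and hence $\bar F\to F_\infty$ in probability.

We next turn to the relaxation. Call a level *regular* if its distance from every other level is at least $\eta$ and $p_0|c_n|^2\le1/\eta$. Repeat the first-moment argument with $f=1$ and a continuous cutoff that vanishes on all other levels and increases to one as $\eta\to0$. The roots in Eq. (12) are isolated and their weights are finite, so Eq. (13) is recovered by monotone convergence. The regular levels thus carry expected weight tending to one as $R\to\infty$ and then $\eta\to0$. In particular, $\max_n|c_n|^2\to0$ in probability.

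For frequencies separated by at least $\eta$, the Montgomery-Vaughan inequality [12] states that

$$
\left|\frac1T\int_0^T\Big|\sum_na_ne^{-iE_nt}\Big|^2dt-\sum_n|a_n|^2\right|\le\frac{2\pi}{\eta T}\sum_n|a_n|^2 .
$$

Applying it at each $z$, with $a_n=c_n\psi_n(z)$ on the regular levels, proves (i) for $g=0$. For $g>0$, energy conservation and (3) give $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi'\|_2\le CR$. By Duhamel's formula, the nonlinear and linear solutions differ by at most $CgRT$ in $L^2$. This proves (i) in general.

For (ii), we need that distinct pairs of levels almost surely have distinct frequencies. The squares $y_n=\psi_n^2$ satisfy $y_n'''-8vy_n'-4v'y_n=-8E_ny_n'$, with $v=z^2/2+V$. A finite relation $\sum a_ny_n=0$ therefore implies $\sum a_nE_ny_n=0$. Iterating this and using the Vandermonde determinant shows that the $y_n$ are linearly independent.

Expand $dB$ in an orthonormal basis. Since $\hat w\ne0$ almost everywhere, any nontrivial combination $E_i-E_j-E_k+E_l$ has a nonzero derivative with respect to at least one of the Gaussian coefficients. Such zeros are isolated in that coefficient, so they have probability zero. The standard equilibration estimate [13] now applies:

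$$
\overline{|F-\bar F|^2}=\sum_{n\ne m}|c_n|^2|c_m|^2|f_{nm}|^2\le\max_n|c_n|^2\to0 .
$$

This completes the proof of the theorem.

The state reached in this way is stationary but not thermal. Moving $x_0$ to the right changes $X$, up to a constant and with the same Brownian increments, by a nondecreasing, nonconstant function of $x$. The final center of mass therefore increases strictly with $x_0$. By symmetry it vanishes at $x_0=0$, so it has the sign of $z_0$ for every $\alpha>0$. Launches from $\pm z_0$ have the same energy and end in different states, which no thermal ensemble can reproduce.

Finally we extract the localization properties from Eq. (2). Take $x>x_0$; the other side is analogous. Since $e^{X(x)}$ is an exponential martingale, Girsanov's theorem gives

$$
K(x)=\mathbb E\,Z_x^{-1},\qquad Z_x=\int e^{2\beta(s(y))+2s(y)-4[s(y)-s(x)]_+}\,d\nu(y). \tag{15}
$$

Because $Z_x$ increases with $x$, the factor $K$ has its maximum at the launch point and decreases strictly away from it.

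Two bounds determine the rate of decrease. For the upper bound, let $Z'$ and $Z''$ be the parts of $Z$ from $[x_0-\ell,x_0]$ and $[x,x+\ell]$, with $\ell=\min(1,1/\alpha)$. Then $Z\ge Z'^{\,r}Z''^{\,1-r}$ for $0\le r\le1$. The variables $Z'$, $X(x)$ and $e^{-X(x)}Z''$ are independent, and Jensen's inequality bounds the negative moments. Hence

$$
K(x)\le C\ell^{-1}(\cosh x)^{1-r}\,e^{-2r(1-r)s(x)}, \tag{16}
$$

where $C$ is independent of $x$ and $\alpha$.

For the lower bound, require $|X-as|\le M$ on $[x_0,x]$. By the Cameron-Martin formula and the Brownian small-ball estimate, this event has probability at least

$$
c\,\exp\left\{-\left[\tfrac18(a+2)^2+CM^{-2}\right]s(x)\right\}. \tag{17}
$$

The two outer parts of $Z$ are controlled by Markov's inequality, since their increments are independent of this event and $e^X$ is a martingale.

For strong disorder, use $r=\frac12$ and $a=0$. The second choice gives $Z\le Ce^M$ with conditional probability at least one half. Letting $\alpha\to\infty$ at fixed $x$, and then $M\to\infty$, the bounds agree:

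$$
\ln K=-\left[\tfrac12+o(1)\right]\left|\int_{z_0}^z\gamma\,dz\right| . \tag{18}
$$

This is AL in the trap. The decay rate is one quarter of the rate $2\gamma$ of a typical eigenfunction, as in a homogeneous medium [3]. In the white-noise limit $b\to0$ of Eq. (2) with $z_0=0$, the exponential factor is $[(R-|z|)/(R+|z|)]^{\alpha/4}$. Exponential decay near the center and algebraic decay near the edge are thus parts of a single profile.

At a turning point there is a sharp transition. As $y\to\infty$ we have $s(y)=\alpha y+O(1)$, so the integrand of $Z_\infty=\lim_{x\to\infty}Z_x$ is of order $e^{2\beta(s(y))+(2\alpha-1)y}$. The integral is almost surely finite for $\alpha<\frac12$ and infinite for $\alpha\ge\frac12$. Hence $K_\infty=\lim K(x)$ is positive exactly when $\alpha<\frac12$.

For $\alpha\ge\frac12$, take $r=(2\alpha+1)/4\alpha$ in Eq. (16) and $a=1/\alpha$ in Eq. (17). On the latter event $e^{X(x)}\ge ce^{x-M}$, and $Z\le C(1+x)e^M$ with conditional probability at least one half. Both bounds then give $\ln K=-(2\alpha-1)^2x/8\alpha+o(x)$. With $\epsilon=1-z/R\to0$,

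$$
R\,n(z)=
\begin{cases}
[K_\infty+o(1)]\,(2\epsilon)^{-1/2}, & \alpha<\tfrac12,\\[4pt]
\epsilon^{-\frac12+\frac{(2\alpha-1)^2}{16\alpha}+o(1)}, & \alpha\ge\tfrac12 .
\end{cases} \tag{19}
$$

The classical exponent is unchanged below the threshold and varies continuously above it. For $\alpha>\frac32+\sqrt2$, the density vanishes at the turning point. The change of regime has the same origin as that known for diffusion in a drifted Brownian potential [14].

In the white-noise limit, the amplitude $K_\infty$ vanishes linearly at the threshold. Take $x_0=0$ and use $e^{-|y|}\le\mathrm{sech}\,y\le2e^{-|y|}$. Dufresne's identity [15] states that $\int_0^\infty e^{2\beta(t)-2at}dt$ has the law of $1/2\mathcal G_a$, where $\mathcal G_a$ is a gamma variable of shape $a$. The two halves of $Z_\infty$ correspond to $a,a'=(1\mp2\alpha)/2\alpha$, and $\mathbb E[\mathcal G_a\mathcal G_{a'}/(\mathcal G_a+\mathcal G_{a'})]=aa'/(a+a'+1)$. Therefore, for $\alpha<\frac12$,

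$$
\frac{1-4\alpha^2}{4(1+\alpha)}\le K_\infty\le\frac{1-4\alpha^2}{2(1+\alpha)} . \tag{20}
$$

As a check, the same identity applied to Eq. (2) without the trap gives $n(z_0)=2\gamma/3$, the Berezinskii-Gogolin value.

The threshold also decides the fate of a cloud launched close to a turning point. Let $x_0\to\infty$ after $R\to\infty$, and measure $s$ from the trap center. Up to normalization, the weight $e^Xd\nu$ is then the integrand of $Z_{x_0}$ in Eq. (15), and it increases to that of $Z_\infty$. For $\alpha<\frac12$ the total weight stays finite, so the cloud escapes and acquires a limiting profile inside the trap. For $\alpha\ge\frac12$ the weight diverges at the edge, and the entire cloud remains at the turning point. Launching at the center and launching near the edge are therefore inequivalent.

In physical units, the threshold is the amplitude $R_c=D/(\hbar\omega)^2$, independent of the correlation length. At this amplitude the trap force at the turning point equals $mD/\hbar^2$, the critical force of the uniformly biased problem [5,6]. The exponent correction in Eq. (19) also appears in the algebraic tail of that problem.

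The short-range simulation of Ref. [9] has $D\approx32.5$ and $R=37.5$, so $\alpha\approx0.43$. Its single-particle localization length at the center is about 90, more than twice the amplitude. Without interactions, its atoms would turn back at $|z|\lesssim43$. This suggests that the tail fitted there out to $|z|=70$ is produced by interactions.

Full thermalization, on the other hand, is incompatible with an asymptotically exponential tail. Consider the classical Gibbs ensemble of Eq. (1), for any $g>0$ and any $V$, on a finite grid of spacing $d$. Its weight is $e^{-\mathcal K/\Theta}$, where $\Theta$ is the temperature and $\mathcal K$ is the energy minus $\mu$ times the norm. With $P_j=\partial\mathcal K/\partial\bar\psi_j$, integration by parts gives $\langle\bar\psi_jP_j\rangle=\Theta$ and $\langle|P_j|^2\rangle=\Theta\langle\partial P_j/\partial\psi_j\rangle$. The Cauchy-Schwarz inequality, used as in Ref. [16], then yields

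$$
n_j\left(d^{-2}+\tfrac12z_j^2+V(z_j)-\mu+2gn_j\right)\ge\Theta/d,\qquad n_j=\langle|\psi_j|^2\rangle .
$$

The equilibrium density thus cannot decay faster than $z^{-2}$, whatever the correlation length. The crossover from the localized state to such an equilibrium at strong interaction remains open.

In summary, a condensate oscillating with large amplitude and negligible interaction in a disordered trap relaxes, in a single sample, to the profile (2). This profile describes AL at every disorder strength, retains the launch point, and has a sharp transition at $R_c=D/(\hbar\omega)^2$. It could be tested by preparing an interacting condensate and tuning the scattering length to zero at the launch.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] J. Billy *et al.*, Nature **453**, 891 (2008); G. Roati *et al.*, Nature **453**, 895 (2008).

[3] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974); A. A. Gogolin, Sov. Phys. JETP **44**, 1003 (1976).

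[4] L. Sanchez-Palencia *et al.*, Phys. Rev. Lett. **98**, 210401 (2007); M. Piraud *et al.*, Phys. Rev. A **83**, 031603(R) (2011); J. P. Ramírez Valdes and T. Wellens, arXiv:1604.08479.

[5] V. N. Prigodin, Sov. Phys. JETP **52**, 1185 (1980); F. Delyon, B. Simon, and B. Souillard, Phys. Rev. Lett. **52**, 2187 (1984); C. Crosnier de Bellaistre *et al.*, arXiv:1609.08406 and arXiv:1710.05595.

[6] G. Berthet *et al.*, arXiv:1908.01511.

[7] D. Dries, S. E. Pollack, J. M. Hitchcock, and R. G. Hulet, Phys. Rev. A **82**, 033603 (2010).

[8] L. Pezzè, B. Hambrecht, and L. Sanchez-Palencia, EPL **88**, 30009 (2009); L. Pezzè and L. Sanchez-Palencia, Phys. Rev. Lett. **106**, 040601 (2011).

[9] C.-H. Hsueh, R. Ong, J.-F. Tseng, M. Tsubota, and W.-C. Wu, Phys. Rev. A **98**, 063613 (2018); see also C.-H. Hsueh, M. Tsubota, and W.-C. Wu, J. Low Temp. Phys. **196**, 13 (2019).

[10] E. Kritchevski, B. Valkó, and B. Virág, arXiv:1107.3058; B. Rifkind and B. Virág, arXiv:1605.00118; R. Ducatez, arXiv:1711.11302; L. Dumaz and C. Labbé, arXiv:2102.05393; F. Nakano, arXiv:2203.03125.

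[11] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991), Theorem 5.4.

[12] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[13] P. Reimann, Phys. Rev. Lett. **101**, 190403 (2008); A. J. Short, New J. Phys. **13**, 053009 (2011).

[14] K. Kawazu and H. Tanaka, in *Séminaire de Probabilités XXVII* (Springer, 1993), p. 78.

[15] D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).

[16] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
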